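\documentclass[10pt, a4paper, fleqn]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath, amsthm, amssymb}

\newtheorem{theo}{Theorem}
\newtheorem{conj}[theo]{Conjecture}
\newtheorem{coro}[theo]{Corollary}
\newtheorem{lemm}[theo]{Lemma}

\title{The Merrifield-Simmons conjecture for bipartite graphs follows from a single recurrence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Let $\sigma(G)$ count the independent sets of a graph $G$, and let $A$ and $B$ be vertex subsets. Trinks showed that $\sigma(G_{-A}) \cdot \sigma(G_{-B}) - \sigma(G) \cdot \sigma(G_{-A-B})$ vanishes if there is no $A$-$B$-path, and is otherwise negative if all these paths are even and positive if all are odd. This settled the Merrifield-Simmons conjecture for bipartite graphs. We give a simpler proof of his theorem. Divided by $\sigma(G_{-A})$, the recurrence for deleting one vertex takes the form $x + y/z$, and the theorem holds because this expression increases with $x$ and $y$ and decreases with $z$.
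\end{abstract}

\section{Introduction}

For a finite simple graph $G = (V, E)$, let $\sigma(G)$ count the independent sets of $G$, the empty set included. Given $u, v \in V$, we are interested in the sign of
\begin{align}
\Delta(G, u, v) = \sigma(G_{-u}) \cdot \sigma(G_{-v}) - \sigma(G) \cdot \sigma(G_{-u-v}),
\end{align}
where a subscript lists the deleted vertices. An unproved assertion in the book of Merrifield and Simmons \cite{merrifield1989} has become known in the following form.

\begin{conj}[Merrifield-Simmons conjecture]
\label{conj:msc}
If the distance $d_G(u, v)$ is finite, then $\Delta(G, u, v)$ has the sign $(-1)^{d_G(u, v) + 1}$.
\end{conj}

Gutman \cite{gutman1990} found non-bipartite counterexamples and posed the question for bipartite graphs. After partial results \cite{gutman1991, li1996, wang2001}, Trinks \cite{trinks2013} answered it by a theorem on vertex subsets $A$ and $B$ of an arbitrary graph, which is Theorem~\ref{theo:main} below. His induction expands $\sigma$ over all independent subsets of $A$, and it needs separate arguments for sets lying in different components and for sets that overlap. He later tidied this proof and extended it to induced paths and parity graphs \cite{trinks2014}.

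Bencs \cite{bencs2018} gave a different proof for two vertices, to which the case of subsets can be reduced by adding two vertices with neighborhoods $A$ and $B$. He cancels pairs of independent sets by several bijections, one of which exchanges the two sets on a component of their union. Grouping the remaining pairs gives an exact expansion of $\Delta(G, u, v)$ over induced connected bipartite subgraphs. For two vertices on the same side of a bipartite graph, Davies, Jenssen, Perkins and Roberts \cite{davies2017} point out two more routes: the FKG inequality, as used by van den Berg and Steif \cite{berg1994}, and the tree of Weitz \cite{weitz2006}.

The proof given here uses no sum over subsets, no components, no bijection and no correlation inequality. It consists of a one-line identity (Lemma~\ref{lemm:rec}) and one induction step, which covers all three signs and allows $A$ and $B$ to overlap. Two of its ingredients are borrowed. Passing from $A$ to a neighborhood in $G_{-A}$ in order to reverse the parity is the idea of Trinks, and Lemma~\ref{lemm:paths} is a variant of \cite[Lemma~6]{trinks2013}. Turning the deletion recurrence into a recurrence for quotients is a standard device, see Scott and Sokal \cite{scott2005} and Weitz \cite{weitz2006}. Our contribution is the three-term form of this recurrence for a vertex subset, which we have not seen elsewhere, and its use for the theorem.

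We write $G_{-W}$ for the subgraph of $G$ induced by $V \setminus W$. Whenever a vertex set is used with a subgraph, its vertices outside that subgraph are ignored. The set of neighbors of a vertex $a$ in $G$ is $N(a)$, and $N[a] = N(a) \cup \{a\}$.

An independent set either omits a given vertex $a \in V$, or contains $a$ and none of its neighbors. Therefore
\begin{align}
\sigma(G) = \sigma(G_{-a}) + \sigma(G_{-N[a]}). \label{eq:deletion}
\end{align}
Apart from $\sigma > 0$, this is all we need to know about $\sigma$.

\section{A quotient for vertex subsets}

For $A, B \subseteq V$, the term studied in \cite{trinks2013} is
\begin{align}
\Delta(G, A, B) = \sigma(G_{-A}) \cdot \sigma(G_{-B}) - \sigma(G) \cdot \sigma(G_{-A-B}).
\end{align}
An \emph{$A$-$B$-path} is a path that meets $A$ exactly in its first vertex and $B$ exactly in its last vertex. It is \emph{even} or \emph{odd} according to its number of edges. In particular, a vertex of $A \cap B$ is an even $A$-$B$-path. Following \cite{trinks2013}, we call the set $P(G, A, B)$ of all $A$-$B$-paths \emph{infinite} if it is empty, and \emph{even} (\emph{odd}) if it is nonempty and all its members are even (odd).

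We work with the quotient
\begin{align}
\rho(G, A) = \frac{\sigma(G)}{\sigma(G_{-A})}.
\end{align}
It equals $1$ if $A$ contains no vertex of $G$, and is larger than $1$ otherwise. Dividing $\Delta(G, A, B)$ by $\sigma(G_{-A}) \cdot \sigma(G_{-A-B})$ shows that
\begin{align}
\Delta(G, A, B) \quad \text{has the sign of} \quad \rho(G_{-B}, A) - \rho(G, A). \label{eq:sign}
\end{align}
So the question is whether deleting $B$ raises or lowers $\rho$.

\begin{lemm}
\label{lemm:rec}
Let $G = (V, E)$ be a graph and $a \in A \subseteq V$. Then
\begin{align}
\rho(G, A) = \rho(G_{-a}, A) + \frac{\rho(G_{-N[a]}, A)}{\rho(G_{-A}, N(a))}. \label{eq:rec}
\end{align}
\end{lemm}

\begin{proof}
As $a \in A$, we have $G_{-a-A} = G_{-A}$ and $G_{-N[a]-A} = G_{-A-N(a)}$. Hence the two summands are $\sigma(G_{-a}) / \sigma(G_{-A})$ and $\sigma(G_{-N[a]}) / \sigma(G_{-A})$, and the claim is Equation~\eqref{eq:deletion} divided by $\sigma(G_{-A})$.
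\end{proof}

\section{Main theorem}

We first compare the paths that belong to the terms of Equation~\eqref{eq:rec}.

\begin{lemm}
\label{lemm:paths}
Let $G = (V, E)$ be a graph, $A, B \subseteq V$ and $a \in A \setminus B$.
\begin{enumerate}
\item[(i)] Every $A$-$B$-path of $G_{-a}$ or of $G_{-N[a]}$ is an $A$-$B$-path of $G$.
\item[(ii)] Putting $a$ in front of an $N(a)$-$B$-path of $G_{-A}$ gives an $A$-$B$-path of $G$ of the opposite parity.
\item[(iii)] If $G$ has an $A$-$B$-path, then $G_{-a}$ has an $A$-$B$-path or $G_{-A}$ has an $N(a)$-$B$-path.
\end{enumerate}
\end{lemm}

\begin{proof}
Parts (i) and (ii) are immediate from the definition. For (iii), an $A$-$B$-path that does not lie in $G_{-a}$ starts in $a$ and, as $a \notin B$, continues to a neighbor of $a$. From its last vertex in $N(a)$ onwards, it is an $N(a)$-$B$-path of $G_{-A}$.
\end{proof}

\begin{theo}[Trinks {\cite[Theorem~7]{trinks2013}}]
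\label{theo:main}
For every graph $G = (V, E)$ and all $A, B \subseteq V$,
\begin{align}
\Delta(G, A, B)
\begin{cases}
< 0 & \text{if } P(G, A, B) \text{ is even,} \\
= 0 & \text{if } P(G, A, B) \text{ is infinite,} \\
> 0 & \text{if } P(G, A, B) \text{ is odd.}
\end{cases}
\end{align}
\end{theo}

\begin{proof}
We use \eqref{eq:sign} and induction on $|V|$. Suppose first that $A \subseteq B$, which includes the case $V = \emptyset$. Then the $A$-$B$-paths are the single vertices of $A$, and $\rho(G_{-B}, A) = 1 \leq \rho(G, A)$ with equality only for $A = \emptyset$, as required.

Otherwise choose $a \in A \setminus B$. Lemma~\ref{lemm:rec} applies to both $G$ and $G_{-B}$ and gives
\begin{align*}
\rho(G, A) = x + \frac{y}{z} \qquad \text{and} \qquad \rho(G_{-B}, A) = x' + \frac{y'}{z'},
\end{align*}
where
\begin{align*}
x &= \rho(G_{-a}, A), & y &= \rho(G_{-N[a]}, A), & z &= \rho(G_{-A}, N(a)),
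\end{align*}
and $x', y', z'$ are the same quotients with $B$ deleted from each of the three graphs. All six numbers are positive. None of the three graphs contains $a$, so the induction hypothesis applies to them.

If $G$ has no even $A$-$B$-path, then by Lemma~\ref{lemm:paths}\,(i) and (ii) the same holds for $G_{-a}$ and $G_{-N[a]}$, while $G_{-A}$ has no odd $N(a)$-$B$-path. By induction,
\begin{align*}
x' \geq x, \qquad y' \geq y, \qquad z' \leq z, \qquad \text{and hence} \qquad \rho(G_{-B}, A) \geq \rho(G, A).
\end{align*}
If $G$ has no odd $A$-$B$-path, all four inequalities are reversed. If $P(G, A, B)$ is infinite, both conclusions hold and we have equality. If it is even or odd, then Lemma~\ref{lemm:paths}\,(iii) and the induction hypothesis give $x' \neq x$ or $z' \neq z$, so the last inequality is strict.
\end{proof}

In a bipartite graph, every path from $u$ to $v$ has the parity of $d_G(u, v)$. Taking $A = \{u\}$ and $B = \{v\}$ therefore yields Conjecture~\ref{conj:msc} for these graphs.

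\begin{coro}
Let $u$ and $v$ be vertices of a bipartite graph $G$. Then $\Delta(G, u, v)$ is negative, zero or positive according as $d_G(u, v)$ is even, infinite or odd.
\end{coro}

The same proof gives the extension in \cite{trinks2014}, where only induced paths are taken into account, and with it the conjecture for parity graphs. Indeed, Lemma~\ref{lemm:paths} stays true for induced paths: the subgraphs in (i) are induced, the vertex $a$ in (ii) has just one neighbor on the path, and the subpath in (iii) inherits being induced. One may also give each vertex $w$ a weight $\lambda_w > 0$ and count each independent set with the product of its weights. This only multiplies the second summands of Equations~\eqref{eq:deletion} and \eqref{eq:rec} by $\lambda_a$, which affects none of the comparisons.

\begin{thebibliography}{99}

\bibitem{bencs2018}
Ferenc Bencs.
\newblock Christoffel-Darboux type identities for the independence polynomial.
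\newblock {\em Combinatorics, Probability and Computing}, 27:716--724, 2018. arXiv:1409.2527.

\bibitem{berg1994}
Jacob van den Berg and Jeffrey~E. Steif.
\newblock Percolation and the hard-core lattice gas model.
\newblock {\em Stochastic Processes and their Applications}, 49:179--197, 1994.

\bibitem{davies2017}
Ewan Davies, Matthew Jenssen, Will Perkins, and Barnaby Roberts.
\newblock Independent sets, matchings, and occupancy fractions.
\newblock {\em Journal of the London Mathematical Society}, 96:47--66, 2017. arXiv:1508.04675.

\bibitem{gutman1990}
Ivan Gutman.
\newblock Graph propagators.
\newblock {\em Graph Theory Notes of New York}, XIX:26--30, 1990.

\bibitem{gutman1991}
Ivan Gutman.
\newblock An identity for the independence polynomials of trees.
\newblock {\em Publications de l'Institut Math\'ematique}, 50(64):19--23, 1991.

\bibitem{li1996}
Xueliang Li.
\newblock On a conjecture of Merrifield and Simmons.
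\newblock {\em Australasian Journal of Combinatorics}, 14:15--20, 1996.

\bibitem{merrifield1989}
Richard~E. Merrifield and Howard~E. Simmons.
\newblock {\em Topological Methods in Chemistry}.
\newblock Wiley, New York, 1989.

\bibitem{scott2005}
Alexander~D. Scott and Alan~D. Sokal.
\newblock The repulsive lattice gas, the independent-set polynomial, and the Lov\'asz local lemma.
\newblock {\em Journal of Statistical Physics}, 118:1151--1261, 2005.

\bibitem{trinks2013}
Martin Trinks.
\newblock The Merrifield-Simmons conjecture holds for bipartite graphs.
\newblock {\em Journal of Graph Theory}, 72:478--486, 2013. Statements are numbered as in arXiv:1006.4253.

\bibitem{trinks2014}
Martin Trinks.
\newblock The Merrifield-Simmons conjecture also holds for parity graphs.
\newblock arXiv:1401.1596, 2014.

\bibitem{wang2001}
Yong Wang, Xueliang Li, and Ivan Gutman.
\newblock More examples and counterexamples for a conjecture of Merrifield and Simmons.
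\newblock {\em Publications de l'Institut Math\'ematique}, 69(83):41--50, 2001.

\bibitem{weitz2006}
Dror Weitz.
\newblock Counting independent sets up to the tree threshold.
\newblock In {\em Proceedings of the 38th Annual ACM Symposium on Theory of Computing}, pages 140--149, 2006.

\end{thebibliography}

\end{document}
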